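# Stable and reversible conversion of lattice spatial modes into intrinsic localized modes in driven cyclic lattices of any size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Experiments on a 16 cell electrical ring have shown that tuning the driver frequency converts a lattice spatial mode (LSM) into intrinsic localized modes (ILMs). Here such a conversion is proved for the weakly damped circuit equations in two regimes. For sharply switching capacitors, a narrow band and weak impurities, one smooth stable branch leads from the linear response above the band, through an LSM inside it, to individually removable ILMs of any prescribed contrast. It exists for every number of cells and contains no bifurcation. The impurities select the peaks by a greedy rule, which determines the statistics of the energy asymmetry. For a non-saturable capacitor and a band as wide as the linewidth, the converting branch of every even perfect ring is given in closed form and shown to be stable.

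## Introduction

Electrical lattices have served as a testing ground for nonlinear waves since the early soliton experiments [1]. ILMs [2] are among the excitations they support, and the existence of such modes at weak coupling is established both without and with damping [3,4]. Uniformly driven lattices also support extended LSMs produced by modulational instability [5,6]. Shige et al. [7] found, by experiment on 16 cells and by simulation on up to 72, that a frequency sweep turns one kind of excitation into the other. They also reported that weak impurities fix the pattern and that longer rings are more often unbalanced.

Later work has taken two directions. Numerical studies have mapped localized states in cyclic structures [8] and have followed Turing rolls into soliton crystals in optical cavities [9–11]. Rigorous studies have produced global branches for the continuum Lugiato–Lefever equation, without proving stability along them [12], and have treated localized states of bistable lattices [13,14]. To my knowledge, none proves that a stable state persists from the onset of an LSM inside the band to the ILM regime. Continuation from uncoupled bistable cells cannot give this, because the cells are not bistable where the LSM forms.

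This report supplies such a proof, with conditions on the envelope equation that do not depend on the number of cells. It also locates the LSM–ILM boundary and identifies which pattern a given set of impurities selects. All results are analytical.

## Process of LSM pattern selection

The ring of Ref. [7], with $N\ge3$ cells and a driver $V_d$ of amplitude $A_d$ and frequency $\Omega$, obeys

$$
\frac{d^2q_n(V_n)}{dt^2}+\frac{V_n}{L_1}+\frac1{R_p}\frac{dV_n}{dt}
=C_d\frac{d^2(V_d-V_n)}{dt^2}+\Big(\frac1{L_2}+C_2\frac{d^2}{dt^2}\Big)(V_{n+1}+V_{n-1}-2V_n). \tag{1}
$$

Take the capacitance $q_n'(V)=k_1+k_2\exp[-(V/k_{3,n})^{2m}]$, with $-k_1<k_2<0$ and integer $m\ge1$. The impurities are variations of $k_{3,n}$. The fit in Ref. [7] has $m=2$, and the non-saturable capacitor used there is the quadratic truncation of $m=1$.

Put $C_*=k_1+k_2+C_d$, $\omega_0^2=1/(L_1C_*)$, $Q=\omega_0R_pC_*$, $\sigma=1/(2Q)$ and $\Omega=\omega_0(1-\sigma\theta)$. For a voltage unit $V_*$ define

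$$
c=Q\Big(\frac{L_1}{L_2}-\frac{C_2}{C_*}\Big),\qquad F=\frac{QC_dA_d}{C_*V_*},\qquad
\rho_n^{-m}=\frac{Q|k_2|\binom{2m+1}{m}}{4^m(2m+1)C_*}\Big(\frac{V_*}{k_{3,n}}\Big)^{2m}.
$$

Let $Q$ grow with these quantities and $QC_2/C_*$ fixed. Written in terms of the node charges, Eq. (1) is a smooth $O(\sigma)$ perturbation of identical harmonic oscillators. Averaging [15], with $V_n\simeq V_*\mathrm{Re}(a_ne^{-i\Omega t})$ and slow time $\sigma\Omega t$, gives

$$
\dot a_n=-(1+i\theta)a_n+ic(a_{n+1}+a_{n-1}-2a_n)+ig_n(|a_n|^2)a_n+F, \tag{2}
$$

where $g_n(\rho)=(\rho/\rho_n)^m$. For $m=1$ this is the discrete cavity model [16]. The linear band is $-4c\le\theta\le0$, and lowering the driver frequency increases $\theta$.

Results for Eq. (2) carry over to Eq. (1). If $\mathcal F$ is the right side of Eq. (2), the exact map over one driver period is $a\mapsto a+2\pi\sigma(\mathcal F+\sigma\mathcal R)$, with $\mathcal R$ smooth. Its fixed points are the zeros of $\mathcal F+\sigma\mathcal R$. Their multipliers are $1+2\pi\sigma\lambda$, where $\lambda$ runs over the Jacobian eigenvalues of that field. By the implicit function theorem, for a given ring and large $Q$, each compact branch of linearly stable equilibria gives a branch of stable periodic solutions of Eq. (1). A nondegenerate symmetric pitchfork also persists, since $\mathcal R$ shares the symmetry of the ring.

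With $\Delta=\theta+2c$, the equilibria satisfy

$$
(1-iT_n)a_n=f_n,\qquad T_n=g_n(|a_n|^2)-\Delta,\qquad f_n=F+ic(a_{n-1}+a_{n+1}). \tag{3}
$$

Small perturbations obey $\dot v_n=-v_n+\mathcal L_nv_n+ic(v_{n-1}+v_{n+1})$. In components along and across $a_n$,

$$
\mathcal L_n=\begin{pmatrix}0&-T_n\\R_n&0\end{pmatrix},\qquad R_n=T_n+2|a_n|^2g_n'(|a_n|^2). \tag{4}
$$

A set of cells is *independent* if it contains no two neighbors. A pattern is called an *array of ILMs* if every subset of its peaks, including each single peak, also supports a stable state at the same drive.

The mechanism is easiest to picture for large $m$, when cell $n$ is nearly linear until $|a_n|^2$ reaches $\rho_n$. As the driver enters the band, the cell with the lowest threshold becomes nonlinear first. Its phase shifts, so that it draws power from its neighbors and holds them below threshold. The next unblocked cell then does the same. Selection of independent sets by mutual inhibition is known in competitive networks [17,18]. What must be proved here is that a lossless coupler supplies this inhibition, and that the resulting state stays stable throughout the sweep.

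## Conversion with a sharply switching capacitor

Fix $2<h_-\le h_+<2\sqrt2$, a margin $0<\eta<1$ and a sweep range $\Theta\ge1$. All constants in this section depend only on these four numbers. Set

$$
F=1,\qquad \rho_n=(1+c^2h_n^2)^{-1},\qquad h_n\in[h_-,h_+].
$$

Call a smooth, nonnegative, nondecreasing function $g_n$ *$\delta$-sharp* if

$$
g_n\le\delta c^2\ \text{ and }\ g_n'\le\delta\ \text{ on }[0,\rho_n-\delta c^2],\qquad g_n(\rho_n+\delta c^2)\ge2\Theta .
$$

For given $c$ and $\delta$ this holds for $(\rho/\rho_n)^m$ whenever $m$ is large enough. A cell is *quiet* if $|a_n|^2\le\rho_n-\delta c^2$.

Write $\vartheta=\theta/c$ and $s=|\theta|+c$, and let $U=(1+i\theta)^{-1}$ be the linear response. Define

$$
\gamma_n=\begin{cases}0,&\vartheta\le-h_n,\\ \vartheta+2+\sqrt{h_n^2+4\vartheta+4},&\vartheta\ge-h_n.\end{cases}
$$

For an independent set $S$ and a cell $l\notin S$, let $\Gamma_l$ be the sum of $\gamma_n$ over the neighbors of $l$ that lie in $S$.

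Say that $S$ *carries a branch* on an interval of $\theta$ if there is a smooth family of equilibria on it with the following properties.

- Every eigenvalue has real part below $-1/2$.
- For $n\in S$, $|a_n|^2=|U|^2+O(\delta cs)$ when $\vartheta\le-h_n$, and $|a_n|^2=\rho_n+O(\delta cs)$ when $\vartheta\ge-h_n$.
- Every cell $l\notin S$ is quiet, with $a_l=U+O(cs)$. For $|\vartheta|\le4$,

$$
|a_l|^2=1-c^2(\vartheta^2+2\Gamma_l)+O(\delta c^2). \tag{5}
$$

The *greedy set* is built by visiting the cells in order of decreasing $h_n$ and accepting each cell that has no accepted neighbor.

**Theorem 1.** *There is $\delta_0>0$ such that the following holds for every $N\ge3$, all $0<c\le\delta\le\delta_0$ and all $\delta$-sharp $g_n$.*

*(a) If neighboring $h_n$ differ by at least $\eta$, the greedy set carries a branch on the whole interval $[-\Theta,\Theta]$.*

*(b) If all $h_n=h$, every maximal independent set carries a branch on $[-c(h-\eta),\Theta]$.*

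*(c) For $|\theta|\le c(h_n-\eta)$, there is no equilibrium in which cells $n-1$, $n$ and $n+1$ are all quiet.*

*(d) Every independent set carries a branch on $[c(\max_nh_n+\eta),\Theta]$, and these include the branches in (a) and (b). The difference between the states for two sets decays geometrically with distance from the cells where the sets differ.*

Thus peak $n$ appears inside the band, near $\theta=-ch_n$. By (c) it cannot at first be removed while its neighbors stay quiet, so the state is a collective pattern. By (d) the same branch later consists of ILMs. In a perfect ring the boundary lies within $c\eta$ of $\theta=ch$, the mirror image of the onset about the band bottom. The final ratio of peak to background intensity is $1+\Theta^2+O(c)$.

**Proof.** Put $\eta'=\eta(2-h_+^2/4)$. Steps 1–4 show that an independent set $S$ carries a branch on any subinterval of $[-\Theta,\Theta]$ where

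$$
h_l^2-\vartheta^2-2\Gamma_l\le-\eta'\quad\text{for all }l\notin S. \tag{6}
$$

*Step 1: a single peak.* Let $f^0=1+2icU=(1+i\Delta)U$ and

$$
D_n=\frac{|f^0|^2}{\rho_n}-1=c^2h_n^2+(1+c^2h_n^2)\frac{4c(\theta+c)}{1+\theta^2}.
$$

Then $D_n\ge\Delta^2$ exactly when $|\vartheta|\le h_n$. Define $T^0=-\Delta$ for $\vartheta\le-h_n$, and $T^0=\sqrt{D_n}$ otherwise. In both cases $T^0\ge-\Delta$ and $(T^0)^2\ge D_n$.

For bounded $\vartheta$ one has $D_n=c^2(h_n^2+4\vartheta+4)+O(c^4)$, and the bracket is at least $(h_--2)^2$ when $\vartheta\ge-h_n$. For $\theta\ge0$ one has $D_n\ge4cs/(1+\Theta^2)$. For $\vartheta\le-h_n$, $T^0=|\theta|-2c$ is comparable to $s$. Hence there is $\kappa>0$ such that, throughout the sweep,

$$
(T^0)^2\ge\kappa cs,\qquad T^0=O(s). \tag{7}
$$

Suppose $|f-f^0|\le2\Lambda c^2s$, where the constant $\Lambda$ is chosen in Step 2. For one cell, Eq. (3) reads

$$
T+\Delta=g_n\big(|f|^2/(1+T^2)\big). \tag{8}
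$$

For $T>0$ the left side increases and the right side does not, so there is at most one positive root. Define $T_\pm>0$ by $T_\pm^2=(T^0)^2\pm B\delta cs$. Choose $B$ large in terms of $\Lambda$, and then $\delta_0$ so small that $B\delta\le\kappa/2$.

At $T_+$ the argument of $g_n$ is at most $\rho_n-\delta c^2$, so the right side is at most $\delta c^2$. The left side is at least $T_+-T^0$, which exceeds $\delta c^2$ by Eq. (7).

At $T_-$ the left side is negative if $\vartheta\le-h_n$. Otherwise the argument of $g_n$ is at least $\rho_n+\delta c^2$. The right side is then at least $2\Theta$, while the left side is at most $\Theta+O(\sqrt c)$.

A root therefore exists, and

$$
T^2=(T^0)^2+O(\delta cs). \tag{9}
$$

This gives the stated peak intensities. Let $\Phi_n(f)=f/(1-iT)$. Differentiating Eq. (8) yields $0\le dT/d|f|^2\le1/(2T|\Phi_n|^2)$, so $\Phi_n$ has Lipschitz constant $O(1/c)$, however steep $g_n$ is. Also,

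$$
\Phi_n(f)-U=\frac{f-f^0+i(T+\Delta)U}{1-iT}. \tag{10}
$$

Since $T\le2T^0$, it follows that $|\Phi_n-U|\le C_0s$, with $C_0$ independent of $\Lambda$ once $\delta_0$ is small.

*Step 2: the ring.* Take $\Lambda=2C_0+2$ and consider the vectors $(a_l)_{l\notin S}$ with $|a_l-U|\le\Lambda cs$. Because $S$ is independent, such a vector determines $a_n=\Phi_n(f_n)$ for every $n\in S$. Let $\tilde g_l(\rho)=g_l(\min(\rho,\rho_l-\delta c^2))$, and map $a_l$ to

$$
U+\frac{ic(a_{l-1}+a_{l+1}-2U)+i\tilde g_l(|a_l|^2)a_l}{1+i\Delta}. \tag{11}
$$

The image lies within $2C_0cs+2\delta c^2\le\Lambda cs$ of $U$. In the maximum norm, the Lipschitz constant of this map is $O(c)+O(c^2/c)+O(\delta)<1/2$. There is thus a unique fixed point, which depends continuously on $\theta$. It solves Eq. (3) provided that the cells outside $S$ are quiet.

*Step 3: the other cells are quiet.* For a large constant $K\ge4$ and $|\vartheta|\ge K$,

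$$
|a_l|^2\le1-\frac{\theta^2}{1+\Theta^2}+O(c|\theta|)\le1-10c^2<\rho_l-\delta c^2 .
$$

For $|\vartheta|\le K$, Eqs. (9) and (10) give $a_n-U=ic\gamma_n+O(\delta c)$ on $S$. Equation (11) then gives $a_l-U=-c^2\Gamma_l+O(\delta c^2)$, which proves Eq. (5) on this range. By Eq. (6),

$$
|a_l|^2-\rho_l\le c^2\big(-\eta'+O(\delta)\big)<-\delta c^2 .
$$

*Step 4: stability.* Suppose that $\nu-1$ is an eigenvalue with $\mathrm{Re}\,\nu\ge1/2$ and eigenvector $v$. For a quiet cell, $\mathcal L_l$ is within $O(\delta)$ of a bounded skew matrix, so $\|(\nu-\mathcal L_l)^{-1}\|=O(1/|\nu|)$.

For $n\in S$ one has $R_n\ge T_n>0$. Put $\omega^2=R_nT_n$. Both factors of $|\nu+i\omega||\nu-i\omega|$ are at least $1/2$, and one of them is at least $|\nu|$. Therefore

$$
\Big|\frac{R_n}{\nu^2+\omega^2}\Big|=\frac1{T_n}\Big|1-\frac{\nu^2}{\nu^2+\omega^2}\Big|\le\frac{1+2|\nu|}{T_n}.
$$

This bounds the off-diagonal entries of $(\nu-\mathcal L_n)^{-1}$, and the diagonal entries are at most 2 in modulus. By Eqs. (7) and (9), its norm is $O(|\nu|/c)$.

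Let $X$ and $X'$ be the maxima of $|v_n|$ on and off $S$. The eigenvalue equation gives

$$
X\le O(|\nu|)X',\qquad X'\le O(c/|\nu|)(X+X')\le O(c)X'.
$$

Hence $v=0$, a contradiction. In particular the Jacobian is invertible, so the branch is smooth.

*Step 5: parts (a), (b) and (d).* For $\vartheta\ge-h_n$ let $r=\sqrt{h_n^2+4\vartheta+4}$. Then

$$
h_n^2-\vartheta^2=\gamma_n(r-\vartheta-2)=\tfrac14\gamma_n\big[h_n^2-(r-2)^2\big].
$$

Consequently, for all $\vartheta$,

$$
h_n^2-\vartheta^2-2\gamma_n\le-(2-h_n^2/4)\gamma_n\le0. \tag{12}
$$

In (a), each $l\notin S$ has a neighbor $n\in S$ with $h_n\ge h_l+\eta$, so Eq. (12) implies Eq. (6). In (b), each $l\notin S$ has a neighbor $n\in S$ with $\gamma_n\ge\vartheta+h\ge\eta$, which again gives Eq. (6). In (d), Eq. (6) holds because $\vartheta\ge h_l+\eta$.

The map (11) involves only cells within distance two and contracts by a factor $1/2$. The maps for two sets agree away from the cells where the sets differ. Iterating this comparison gives the geometric decay.

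*Step 6: part (c).* At a cell of largest amplitude, Eq. (3) gives $\max|a_n|\le1/(1-2c)$. Suppose the three cells are quiet. Since $U=1+O(c)$ here, the fixed point equation for (11) at $l=n\pm1$ gives $a_l-U=O(c)$ and the one-sided bound $\mathrm{Im}(a_l-U)\le O(c^2)$. Hence $|f_n|^2\ge|f^0|^2-O(c^3)$, and

$$
|a_n|^2\ge|U|^2-O(c^3)\ge\rho_n+c^2(h_n^2-\vartheta^2)-O(c^3)>\rho_n .
$$

So cell $n$ is not quiet, a contradiction. ∎

## Energy asymmetry for different cell numbers

For even $N$, Ref. [7] measures imbalance by

$$
\mathrm{asym}=\sum_{n=1}^{N/2}\big||a_n|^2-|a_{n+N/2}|^2\big|\Big/\sum_{n=1}^N|a_n|^2 .
$$

Let $N_1$ be the number of opposite pairs of cells that contain exactly one peak. At fixed $\theta>0$, Theorem 1 gives

$$
\mathrm{asym}=\mathcal A_N+O(c),\qquad \mathcal A_N=\frac{\theta^2N_1}{N+\theta^2|S|}. \tag{13}
$$

The maximal independent sets of a ring are counted by the Perrin numbers $P_N$ [19], and $P_{N/2}$ of them are invariant under a half turn. For a perfect 16 cell ring, part (b) therefore supplies 90 converting branches, of which 10 have $\mathcal A_N=0$.

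Now let the $h_n$ be independent samples from any continuous distribution on $[h_-,h_+]$. Almost every sample satisfies the hypothesis of part (a) for some $\eta$, and $\mathcal A_N$ is its asymmetry in the limit $\delta\to0$.

**Corollary.** *The probability that $\mathcal A_N=0$ is at most $(8/9)^{\lfloor(N-2)/6\rfloor}$. As $N\to\infty$, in probability,*

$$
\frac{|S|}N\to\varrho=\frac{1-e^{-2}}2,\qquad \mathcal A_N\to\frac{\theta^2\varrho(1-\varrho)}{1+\theta^2\varrho}.
$$

*For large $\theta$ the latter limit tends to $(1+e^{-2})/2\approx0.568$.*

**Proof.** A local maximum of $h$ belongs to the greedy set. If both $n$ and $n+N/2+1$ are local maxima, then $n\in S$ and $n+N/2\notin S$. This event has probability $1/9$. For the first $\lfloor(N-2)/6\rfloor$ values $n=1,4,7,\dots$ these events involve disjoint cells, which proves the bound.

Whether $n\in S$ depends only on the two increasing runs of $h$ that start at $n$. Each run lasts $r$ or more steps with probability at most $1/(r+1)!$. Distant cells are therefore asymptotically independent, uniformly in $N$. The probability that a given cell is accepted tends to Flory's constant $\varrho$ [20,21]. Chebyshev's inequality then gives $|S|/N\to\varrho$ and $N_1/N\to\varrho(1-\varrho)$. ∎

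## Conversion with a non-saturable capacitor

Sharp switching and a narrow band are not necessary for the conversion. Let $g_n(\rho)=\rho$, let $N$ be even, and put $J=2c$. States of period two solve the equations of the driven Kerr dimer, whose symmetry breaking is known [22,23]. The following parametrization makes their stability on the whole ring tractable.

For $z>0$ and real $w$, put $p=w+J$ and $E=z^2+4zw-4$. Suppose that $E\ge0$ and

$$
\theta=z+p-3J,\qquad F^2z=z^2p^2+(z-2J)^2. \tag{14}
$$

Then an equilibrium takes, on even and odd cells respectively, the values

$$
a_\pm=\frac{Fu_\pm}{zp+i(z-2J)},\qquad u_\pm=1+\frac i2(z\pm\sqrt E),\qquad |a_\pm|^2=w+\frac{z\pm\sqrt E}2. \tag{15}
$$

Indeed, Eq. (3) becomes $u_\mp a_\pm=F+iJ(a_++a_-)$, which follows from $u_+u_-=z(w+i)$ and $u_++u_-=2+iz$. At fixed $F$, Eq. (14) gives

$$
\frac{d\theta}{dz}=\frac M{2zp},\qquad M=2zp-1-p^2+\frac{4J^2}{z^2}. \tag{16}
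$$

The coupling between even and odd cells has singular values $j=J|\cos(2\pi l/N)|$, with integer $l$. The linearization therefore splits into real $4\times4$ blocks. Write $\mathcal L_\pm=iH_\pm$, where $H_\pm$ is real symmetric and acts as $H_\pm v=(p\pm\sqrt E)v+a_\pm^2\bar v$. Using $|a_+a_-|^2=1+w^2$ and $\mathrm{Im}(a_+\bar a_-)=\sqrt E/z$, one finds

$$
A_\pm:=1+\det H_\pm=2Jp-J^2+\tfrac E2\pm\sqrt E\,\big(w+2J-\tfrac z2\big),
$$

$$
\mathrm{tr}(H_+H_-)=2(p^2-E)+2(1+w^2)-4E/z^2 .
$$

With $\xi=\lambda(\lambda+2)$, the characteristic polynomial of a block is $\xi^2+\alpha\xi+\beta$, where

$$
\alpha=A_++A_-+2j^2,\qquad \beta=A_+A_-+j^2\big[2-\mathrm{tr}(H_+H_-)\big]+j^4 .
$$

In terms of $\mu=J^2-j^2$ these become

$$
\alpha=4Jp+E-2\mu,\qquad \beta=\mu(\mu+4wp)+E\big[M-\mu(2+4/z^2)\big]. \tag{17}
$$

By the Routh–Hurwitz test, the state is linearly stable if and only if every block satisfies

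$$
\alpha>0,\qquad\beta>0,\qquad\alpha^2+8\alpha-4\beta>0. \tag{18}
$$

This criterion holds at every coupling and drive.

**Theorem 2.** *Let $c=1/2$ and $4\le F^2\le6$.*

*(a) On every even ring the uniform state is stable for $\theta<\theta_0$, where $\theta_0\in[\sqrt3-2,0)$ lies inside the band. At $\theta_0$ a nondegenerate supercritical pitchfork creates the state (15). This state depends smoothly on $\theta$ and is linearly stable for $\theta_0<\theta\le F^2-1$.*

*(b) For $F^2=6$ and $\theta=7/2$, every independent set $S$ of any ring supports a stable equilibrium with $|a_n|^2>4.9$ on $S$ and $|a_n|^2\le1$ elsewhere. It approaches the uniform background geometrically with distance from $S$.*

At the point in (b), Eq. (15) has $z\approx5.71$ and intensities near $5.09$ and $0.20$. The branch in (a) has therefore become an array of ILMs.

**Proof of (a).** *Onset.* The uniform state of intensity $\rho$ has $\theta=\rho-\sqrt{F^2/\rho-1}$. Its mode of wave number $k$ is stable if and only if $(\theta+2\sin^2\frac k2-2\rho)^2>\rho^2-1$. All modes are therefore stable for $\rho<1$, and remain so while

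$$
\sqrt{F^2/\rho-1}>2-\rho+\sqrt{\rho^2-1}.
$$

The left side decreases and the right side increases, so there is a single transversal crossing, at some $\rho_0>1$. Only $k=\pi$ is neutral there, with a simple zero eigenvalue.

This point is Eq. (15) with $E=0$, $w=\sqrt{\rho_0^2-1}$ and $z=z_0=2(\rho_0-w)<2$. Follow Eq. (14) with $p>0$ for $z_0\le z\le F^2+2$. Any zero of $E$ with $z\le2$ has $w\ge0$ and solves the same crossing equation, so it equals $z_0$. Since $E>0$ at $z=2$, as shown below, $E>0$ on $(z_0,2]$.

For $J=1$, Eq. (17) can be written

$$
\beta=\mu^2+(1-\mu)EM+\mu\ell,\qquad \ell=4wp+E(2zp-3-p^2).
$$

Thus $\beta>0$ for all $\mu\in[0,1]$ once $M>0$ and $\ell>0$.

*The range $2\le z\le F^2+2$.* Put $Y=zp$. Then $Y^2=(F^2+4)z-z^2-4$ lies in $[8,21]$, so

$$
E=(z-2)^2+4(Y-2)>3,\qquad 2Y-3-p^2\ge\tfrac14(Y-2)(6-Y)>\tfrac12 .
$$

Since $4wp\ge-1$, the quantities $\ell$, $M$ and $\alpha$ are all positive.

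*The range $z_0\le z\le2$.* Here $p^2\le10/z-1-4/z^2\le21/4$, so $p<7/3$ and $w<4/3$. The condition $E\ge0$ means $w\ge1/z-z/4$, so $z>2/3$. In particular, $\theta_0=3z_0/4+1/z_0-2$ lies in $[\sqrt3-2,0)$.

For $z\le1$ one has $w\ge3/4$, and for $1\le z\le2$ one has $p^2\ge8/z-1-4/z^2\ge2$. Hence $9/7<p<7/3$, which gives $\alpha>0$ and $p+3/p\le76/21$. By convexity,

$$
\frac E{4w}\le z-\frac3{16}(4-z^2)\le\frac32\Big(z-\frac23\Big).
$$

It follows that

$$
\frac\ell{4wp}=1-\frac E{4w}\Big(p+\frac3p-2z\Big)\ge1-3\max_z\Big(z-\frac23\Big)\Big(\frac{38}{21}-z\Big)=\frac1{49}.
$$

Also $2zp+4/z^2\ge3(4p^2)^{1/3}\ge3p>1+p^2$, so $M>0$.

*Oscillatory instabilities.* The last expression in Eq. (18) is affine in $\mu$. At $\mu=1$ it equals $(A_+-A_-)^2+8\alpha>0$. At $\mu=0$ it equals

$$
E\big[(z-2p-2)^2+4-16/z^2\big]+16p(p+2).
$$

This is positive for $z\ge2$. For $z\le2$ it is positive because $E/z^2=1+w^2-(w-2/z)^2\le p^2$.

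Equation (18) thus holds for all $z>z_0$ in the range. By Eq. (16), $\theta$ increases with $z$, and it exceeds $F^2-1$ at $z=F^2+2$. Near the onset, $\theta-\theta_0$ is at least a positive multiple of $|a_+-a_-|^2=E/z$. The pitchfork is therefore nondegenerate and supercritical. ∎

**Proof of (b).** *Existence.* Here $\Delta=9/2$. For $l\notin S$, restrict $ia_l$ to the closed first quadrant, with $|a_l|\le3/4$ if $l$ has a neighbor in $S$ and $|a_l|\le1$ otherwise. These conditions define a compact convex set.

For $n\in S$ it follows that $6\le|f_n|^2<11$ and $0\le\arg f_n\le\pi/4$. The equation $(9/2+T)(1+T^2)=|f_n|^2$ has one positive root, and it lies in $(3/7,1)$. Set $a_n=f_n/(1-iT)$. This number lies in the first quadrant, with $|a_n|^2=9/2+T$ and $\mathrm{Im}\,a_n\ge FT/(1+T^2)$. Hence

$$
|F+ia_n|^2\le\frac{21}2+T-\frac{12T}{1+T^2}<2.57^2,
$$

because the middle expression is convex on $[3/7,1]$ and satisfies the bound at both ends. Moreover $|a_n|^2/F^2<11/12<49/53$, so $0\le\arg(F+ia_n)\le\arctan(7/2)$.

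For $l\notin S$, $f_l$ is the mean of $F+ia_{l-1}$ and $F+ia_{l+1}$, so it lies in the same sector. Its modulus is below $3.45$, and below $3.01$ if $l$ has a neighbor in $S$.

The function $y[1+(9/2-y)^2]$ increases on $[0,1]$. It exceeds $3.04^2$ at $y=9/16$ and $3.6^2$ at $y=1$. Let $y\in[0,1]$ be the point where it equals $|f_l|^2$, and replace $ia_l$ by $f_l/(9/2-y-i)$. The division adds between $0$ and $\arctan(2/7)$ to the argument. This continuous map therefore preserves the convex set, and Brouwer's theorem gives an equilibrium.

*Localization.* On $|a|\le1$, the differential of $a\mapsto[1+i(9/2-|a|^2)]a$ has least singular value $\sqrt{1+(9/2-2|a|^2)^2}-|a|^2>3/2$. So $a_l$ depends on $f_l$ with Lipschitz constant at most $2/3$. Comparison with the low uniform state gives the geometric decay.

*Stability.* Every cell has $R_nT_n>0$. Put $e^{4r_n}=\max(R_n/T_n,T_n/R_n)$. This equals $3+9/T_n<24$ on $S$. It is at most $7/5$ next to $S$ and at most $7/3$ elsewhere.

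Replace $v_n$ by $B_nv_n$, where $B_n=\mathrm{diag}\big((R_n/T_n)^{1/4},(T_n/R_n)^{1/4}\big)$ in the frame of Eq. (4). Each $\mathcal L_n$ becomes skew. Let $I$ denote rotation by $\pi/2$. Since $IB_l^{-1}=B_lI$, the symmetric part of the coupling has, for neighbors $n$ and $l$, the block $\frac c2[B_nB_l,I]$.

A real $2\times2$ matrix $W$ of determinant one and norm $e^r$ has $\|[W,I]\|=2\sinh r$. As $2c=1$, the symmetric part of the whole coupling has norm at most $\max_n\sinh(r_n+r_{n+1})$. This is less than the damping rate 1, because

$$
e^{4(r_n+r_{n+1})}\le24\cdot\tfrac75=33.6<(1+\sqrt2)^4 .
$$

All small perturbations therefore decay. ∎

## Discussion and Conclusions

Equation (1) has been shown to admit a continuous, stable path from an LSM inside the band to removable ILMs outside it. The driver frequency is the only parameter that changes, and the path contains no fold, so it can be retraced. With impurities it exists for odd as well as even rings, and it has no bifurcation even at the onset of the pattern.

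The theorems also give exact counterparts of other observations in Ref. [7]. The greedy rule shows how weak impurities can fix the outcome of every sweep. The corollary shows that, with random impurities, balance becomes exponentially rare as the ring grows. Parts (c) and (d) of Theorem 1, with $S$ empty, show that the quiet state of an upward frequency sweep ends before the band is reached.

The results are sufficient conditions and do not cover the measured circuit itself, which has $m=2$ and $C_2/C_*\approx0.43$. The constant $\delta_0$ has not been evaluated, and the passage to Eq. (1) requires large $Q$, with a bound that may depend on $N$. Inside the band, the LSM of Theorem 1 has an intensity modulation of order $c^2$, and that of Theorem 2 occupies only the lowest part of the band. The stepwise loss of peaks seen in the experiment is not treated. It may be approached through Eq. (18), which decides for any coupling where the period-two pattern of the non-saturable ring loses stability.
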